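\documentclass[a4paper,reqno,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\gr{\operatorname{gr}}
\def\ind{\operatorname{ind}}
\def\wid{\operatorname{wd}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title[COHOMOLOGY OF VECTOR FIELDS IN POSITIVE CHARACTERISTIC]
{COHOMOLOGY OF LIE ALGEBRAS OF POLYNOMIAL VECTOR FIELDS\\ ON THE LINE IN POSITIVE CHARACTERISTIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_k$ be the Lie algebra spanned by the vector fields $z^{i+1}\frac d{dz}$, $i\ge k$,
over a field of odd characteristic $p$. We find a basis of $H^q(L_1)$, $H^q(L_0)$ and
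$H^q(L_{-1})$ for $p\ge 3q+4$, and of $H^q(L_k)$ for $p>(k+6)q+2k$.
This is an analog of Goncharova's theorem. The range of our formula for $L_1$ is
optimal up to an additive constant. For every odd $p$, every $k\ge1$ and every $q\ge2$
we determine the order of growth of the graded space $H^q(L_k)$.
For $p=2$ we prove Weinstein's conjecture on the algebra $H^*(L_1)$.
\end{abstract}

\maketitle

\section*{\bf Introduction}

Fix a field $\F$ of characteristic $p$. For $k\ge-1$, the vector fields
$e_i=z^{i+1}\frac d{dz}$ with $i\ge k$ span a Lie algebra $L_k$, in which
\[
[e_i,e_j]=(j-i)e_{i+j}.
\]
Give $e_i$ the degree $i$. Let $H^q_{(n)}(L_k)$ be the cohomology with trivial coefficients of
dimension $q$ and degree $n$, and put $H^q(L_k)=\bigoplus_nH^q_{(n)}(L_k)$.

In characteristic zero these spaces were found by L.~V.~Goncharova \cite{Gon}; see also \cite{Fu}.
For $k=1$ her theorem gives one class of dimension $a$ and degree $(\kappa^2-1)/24$
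for each positive integer $\kappa=6a\pm1$. D.~B.~Fuchs asked what replaces this theorem
when $p>0$. F.~V.~Weinstein \cite{W2} records the question and answers it for $p=2$.
For odd $p$, the earlier results known to us concern dimension at most $2$.
They include A.~Caranti's work \cite{Car} on presentations of $L_1$
and S.~Skryabin's work \cite{Skr} on central extensions.

Our main result (Theorem \ref{H1}) gives a basis of $H^q(L_1)$ for $p\ge3q+4$.
In these dimensions, $\dim H^q_{(n)}(L_1)$ is the coefficient of $t^qx^n$ in
\begin{equation}\label{series}
\sum_{\kappa=6a\pm1>0}t^ax^{\frac{\kappa^2-1}{24}}
\Big(1+(1+t)\sum_{0<6j<p-\kappa}t^{2j}x^{pj}\Big)
\prod_{m\ge2}\frac{1+t^3x^{pm}}{1-t^2x^{pm}}\,.
\end{equation}
The basis consists of products of analogs of Goncharova's classes with classes
$u_{pm}\in H^2$ and $v_{pm}\in H^3$. The latter are given by the same expressions as the
Gel$'$fand--Fuchs cocycles on the circle \cite{GF}.
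There are similar theorems for all $k\ge-1$.
The description of $H^q(L_1)$ becomes false for some $q\le(p+10)/3$
(Proposition \ref{sharp}), so the factor $3$ cannot be lowered.

We do not obtain a basis in higher dimensions, where Fuchs's question remains open.
We do prove, for all odd $p$, all $k\ge1$ and all $q\ge2$, that
\[
\sum_{m\le n}\dim H^q_{(m)}(L_k)\asymp n^{\lfloor q/2\rfloor}\qquad(n\to\infty).
\]
Finally, for $p=2$ we prove the presentation of the algebra $H^*(L_1)$ conjectured in \cite{W2}.

The starting point is Weinstein's method of filtering bases \cite{W93,W10,W2}.
From it we take the monomials in the generators and their coboundaries, the special partitions,
and the proof of independence by counting. The description of chains by polynomials
with conditions on diagonals goes back to \cite{GFF}; see also \cite{SF}.
Two new steps are needed for odd $p$.
First, the characteristic zero basis degenerates near each multiple of $p$.
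We repair it by a family of relations of increasing length.
Second, the resulting spectral sequence has higher differentials.
We control them by an action of the Weyl algebra, without computing them.

In \S\ref{complex} we replace the cochain algebra by a quadratic algebra $A$.
The partitions that describe $A$ are introduced in \S\ref{part}, and the filtering theorem
is proved in \S\ref{filt}. The main theorem is proved in \S\ref{coh}.
In \S\ref{allk} we treat $k>1$ and the order of growth, and in \S\ref{mult} the case $p=2$.
In \S\ref{low} we treat $L_0$ and $L_{-1}$, and use $L_{-1}$ to bound the range of the main theorem.

\smallskip\noindent\textbf{Notation:}\smallskip

A partition is a sequence of integers $I=\langle i_1,\dots,i_N\rangle$ with $k\le i_1\le\dots\le i_N$.

Its length is $|I|=N$, its degree is $\|I\|=\sum i_a$, and its gaps are the numbers $i_{a+1}-i_a$.

A segment of $I$ is a run of consecutive parts. The union of partitions is written $I\sqcup J$.

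The sign $\wedge$ is omitted. Unless stated otherwise, $k\ge1$ and $p\ge5$.

\section{\bf The complex $C^*(L_k)$ and the algebra $A$}\label{complex}

The complex $C=C^*(L_k)$ is the exterior algebra on the forms $c_i$ dual to $e_i$.
Put $c(z)=\sum c_iz^{i+1}$ and denote $d/dz$ by a prime.
Up to an overall sign, the differential is $\delta c=cc'$. Define
\[
b=\delta c=\sum b_iz^{i+1},\qquad u=c'c''=\sum u_nz^{n-1},\qquad v=bc''=\sum v_nz^n .
\]
The index of each coefficient is its degree, and $b_i=0$ for $i\le2k$.

\begin{definition}
A \emph{word} is a product of letters $c_i$ and $b_i$. Its letters $b_i$ are called \emph{marks}.
Its \emph{shape} is the partition formed by the indices of all its letters.
The word of shape $I$ without marks is denoted by $c_I$.
\end{definition}

A word of length $N$ with $l$ marks has dimension $N+l$.
The words of length $\le N$ span a subcomplex of $C$.
Let $\gr C$ be the graded algebra associated with this filtration.
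Since $b=cc'$ and $b'=cc''$, we have in $\gr C$
\begin{equation}\label{rel}
cc'=0,\qquad bc=bc'=b'c''=0,\qquad b^2=(b')^2=0 .
\end{equation}
All these relations except the first already hold in $C$.
In terms of coefficients, with sums over $i+j=n$, they are equivalent to
\begin{equation}\label{rel2}
\sum(j-i)c_ic_j=0,\qquad \sum f\,b_ic_j=0\ \ (f=1,\,j,\,ij^2),\qquad
\sum f\,b_ib_j=0\ \ (f=1,\,ij).
\end{equation}

\begin{definition}
Let $A$ be the graded-commutative algebra with odd generators $c_i$ $(i\ge k)$,
even generators $b_i$ $(i>2k)$ and relations \eqref{rel}. Absent generators are read as zero.
Let $A^l_{N,n}$ be its part of length $N$ and degree $n$ with $l$ marks.
\end{definition}

The derivation $\delta c_i=b_i$, $\delta b_i=0$ preserves the relations.
So each $A_{N,n}$ is a complex graded by $l$, and $A\to\gr C$ is a surjection of differential algebras.
In both $A$ and $C$ we have $\delta u=v'$ and $\delta v=0$, that is,
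\begin{equation}\label{uv}
\delta u_n=nv_n,\qquad\delta v_n=0 .
\end{equation}
Lowering all indices by $p$ is an endomorphism of $(A,\delta)$, which we call the \emph{shift}.
It sends $u_n,v_n$ to $u_{n-2p},v_{n-2p}$.

For $m\ge2k$, let $A_{>m}$ be the quotient of $A$ by all generators of index $\le m$.
By \eqref{rel2}, it has an odd derivation
\begin{equation}\label{h}
h(b_i)=ic_i,\quad h(c_i)=0,\qquad\text{and}\qquad h\delta+\delta h=n\quad\text{in degree $n$}.
\end{equation}

Order the partitions of a given length and degree lexicographically.
This order is preserved by union with a fixed partition. It filters the complex $A_{N,n}$.

\begin{definition}
The complex $T(I)$ is the span in $A$ of the words of shape at most $I$,
modulo the span of the words of lower shape. Equality in $T(I)$ is written $\approx$.
\end{definition}

Relations $\approx$ may be multiplied by words. The kernel of $A\to A_{>m}$ is a step of the filtration,
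so $T(I)$ may be computed in $A_{>m}$ when $\min I>m$.

\begin{lemma}\label{two}
The following relations hold.
\begin{enumerate}[\rm(a)]
\item $b_ic_j\approx0$ if $|i-j|\le1$;\quad $c_ic_j\approx0$ if $|i-j|\le2$;\quad $b_ib_j\approx0$ if $|i-j|\le3$.
\item $b_{i-1}c_{i+1}\approx c_{i-1}b_{i+1}$ and $i\,b_{i-1}c_{i+1}\approx0$.
\item $(i+3)\,b_ic_{i+3}\approx-i\,c_ib_{i+3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma=j-i$. The shape gets lower as $|\sigma|$ grows.
The coefficients in the three groups of relations \eqref{rel2} span the spaces of functions
\[
\operatorname{span}(\sigma),\qquad\operatorname{span}(1,\ \sigma,\ \sigma^2(\sigma+n)),
\qquad\operatorname{span}(1,\ \sigma^2).
\]
This gives (a). For (b) use $\sigma$ and $\sigma^2(\sigma+n)-4\sigma$.
For (c) use $(\sigma^2-1)(\sigma+n)$.
\end{proof}

\section{\bf Partitions}\label{part}

\begin{definition}
A partition is \emph{regular} if all its gaps are $\ge3$, and \emph{dense} if all are equal to $3$.
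A regular partition $\langle i_1,\dots,i_a\rangle$ is \emph{special} if $i_a\le2k+3(a-1)$,
with strict inequality when $i_1=k$. The empty partition is special.

The \emph{special part} $I_0$ of a partition $I$ is its longest special initial segment.
The \emph{blocks} of $I$ are the maximal dense segments of $I\smallsetminus I_0$.
Their number is $\ind(I)$.
\end{definition}

We use the following form of Sylvester's identity, proved in \cite[\S5]{W1}:
\begin{equation}\label{syl}
\sum_{I\ \mathrm{regular}}(1+t)^{\ind(I)}\,t^{|I|}x^{\|I\|}=\prod_{i\ge k}(1+tx^i).
\end{equation}
For $k=1$ the special partitions are $\langle1,4,\dots,3a-2\rangle$ and $\langle2,5,\dots,3a-1\rangle$.
We label them by $\kappa=6a-1$ and $\kappa=6a+1$, respectively. The degree is then $(\kappa^2-1)/24$.

For the rest of this section and in \S\ref{filt}, fix positive integers $N$ and $\lambda$ with
\begin{equation}\label{range}
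3N+\lambda\le\omega,\qquad\text{where}\quad\omega:=p-4k+3,
\end{equation}
and consider partitions of length $\le N$. Define symmetric sequences $S_e$ by
\[
S_{-2}=\emptyset,\quad S_{-1}=S_0=\langle0\rangle,\quad S_1=\langle-1,1\rangle,\qquad
S_e=\langle-e\rangle\sqcup S_{e-4}\sqcup\langle e\rangle\quad(e\ge2).
\]
Both $S_{2r-3}$ and $S_{2r-2}$ have length $r$.

\begin{definition}
A \emph{core} of $I$ with center $\mu$ is a segment $\mu+S_e$, where $p\mid\mu$ and $1\le e\le2\lambda+1$.
We call $I$ \emph{semiregular} if each gap less than $3$ is the gap of a core $\mu+S_1$.
The \emph{width} of a segment $J$ is $\wid(J)=\max J-\min J+3$.
\end{definition}

A dense segment of length $r$ has width $3r$. A core of length $r$ has width $2e+3\le3r+\lambda<p$.

\begin{lemma}\label{comp}
Cut a semiregular partition $I$ at every gap $\ge4$ that lies in no core.
Then $I_0$ is a union of pieces. Every other piece $J$ is either dense, or a core
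continued at its ends by gaps equal to $3$. Moreover, $\min J>2k$ and $\wid(J)\le3|J|+\lambda<p$.
No core meets $I_0$.
\end{lemma}

\begin{proof}
Cores with the same center are nested. Cores with different centers are disjoint, by the bound on the width.
Suppose a piece contains two consecutive maximal cores $S,S'$, with $s$ parts between them.
Their centers are then at distance $\frac12(\wid S+\wid S')+3s\le3N+\lambda<p$, which is impossible.

If a piece contains a maximal core $\mu+S_e$ of length $r$ and begins with $i_a$, then
\[
i_a-3(a-1)\ge p-e-3(N-r)\ge p-3N-\lambda+3>2k .
\]
So this piece does not meet $I_0$. All other pieces are dense,
and a dense piece that meets $I_0$ lies in $I_0$.
The first part after $I_0$ exceeds $2k$ because $I_0$ is maximal.
\end{proof}

\begin{definition}
The pieces outside $I_0$ are the \emph{components} of $I$.
A nonempty partition is \emph{simple} if it is its own only component.
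A \emph{cluster} is a simple partition that is symmetric about a point $\mu\in\frac p2\Z$, its \emph{center}.
\end{definition}

A cluster whose center is not an integer contains no core, so it is dense of even length.
Let $D_j$ be the dense sequence of length $2j$ with center $p/2$.
We say that a special partition $I_0$ is \emph{compatible with $j$} if $j=0$, or if
$I_0\sqcup D_j$ is a regular partition with special part $I_0$.
For $k=1$ this means
\begin{equation}\label{compat}
j=0\qquad\text{or}\qquad\kappa+6j<p .
\end{equation}

\begin{lemma}\label{clus}
{\rm(a)} A simple partition of degree divisible by $p$ is a cluster.

{\rm(b)} Let $I_0$ be special, and let $J_1,\dots,J_s$ be clusters with centers $\mu_1<\dots<\mu_s$.
Suppose the total length is $\le N$. If $\mu_1=p/2$, suppose also that $I_0$ is compatible with $|J_1|/2$.
Then the union is semiregular, with special part $I_0$ and components $J_1,\dots,J_s$.
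\end{lemma}

\begin{proof}
(a) For dense $J$ this follows from $|J|<p$. Otherwise $J$ consists of a core with center $\mu$,
with $\alpha$ further parts on the left and $\beta$ on the right. Then
$\|J\|=|J|\mu+\frac12(\beta-\alpha)\wid(J)$, so $\alpha=\beta$.

(b) All widths are less than $p$. If two centers differ by $p/2$, one of the two clusters is dense,
so even the sum of the two widths is less than $p$. Hence the gaps between clusters exceed $3$.
If $\mu_1\ge p$, then $\min J_1-3|I_0|\ge p-3N-\lambda+3>2k$.
So in all cases the union is semiregular with special part $I_0$.

It remains to see that a core of the union, with center $\mu$, lies in one cluster.
If one of its ends lies in a cluster with center $\mu$, this follows by symmetry.
Otherwise its ends lie in clusters with centers $\le\mu-p/2$ and $\ge\mu+p/2$.
These would lie in one component of width greater than $p$, contrary to Lemma \ref{comp}.
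\end{proof}

\section{\bf The filtering theorem}\label{filt}

\begin{lemma}\label{spec}
A word with a mark in the special part of its shape is $\approx0$.
\end{lemma}

\begin{proof}
Let the special part be $\langle i_1,i_2,\dots\rangle$. Put $m_1=2k+1$ and $m_{a+1}=m_a+3$,
except that $m_2=2k+3$ if $i_1=k$. Then $i_a<m_a$.
Let $\mathfrak a_a$ be the ideal spanned by the words of length $\ge a$ whose $a$ smallest indices
lexicographically precede $(i_1,\dots,i_a)$. It suffices to prove that
\[
c_{i_1}\cdots c_{i_a}b_i\in\mathfrak a_a\qquad\text{for }i<m_{a+1}.
\]
For $a=0$ this says $b_i=0$. By induction we may assume that $i=m_a+s$ with $0\le s\le2$.

Multiply the three mixed relations \eqref{rel2} of degree $n=i+i_a$ by $c_{i_1}\cdots c_{i_{a-1}}$.
Modulo $\mathfrak a_a$, only the terms $b_{n-j}c_j$ with $i_a\le j\le i_a+s$ remain.
For $s\le1$, the relations with $f=1,j$ force these terms to vanish.
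For $s=2$, the determinant of the three relations is $\pm2(2i_a+1-m_a)$.
We have $0<2i_a+1-m_a<m_a<p$, unless $a=1$ and $i_1=k$. In that case $s=2$ does not occur.
\end{proof}

We now fix a multiple $\mu$ of $p$ and count indices from $\mu$. Define words $w_e$ of shape $S_e$ by
\[
w_{-2}=1,\quad w_{-1}=c_0,\quad w_0=b_0,\quad w_1=b_{-1}c_1,\qquad w_e=b_{-e}w_{e-4}b_e\quad(e\ge2).
\]
The word $w_e$ has $\lfloor e/2\rfloor+1$ marks.

\begin{lemma}\label{core}
Let $e\ge2$, $\mu-e>2k$ and $3|S_e|<p$. Then
$c_{-e}w_{e-4}b_e\approx\pm\,b_{-e}w_{e-4}c_e$.
\end{lemma}

\begin{proof}
By the Leibniz rule,
\[
h(w_e)=e\,(-c_{-e}w_{e-4}b_e\pm b_{-e}w_{e-4}c_e)+b_{-e}h(w_{e-4})b_e .
\]
So it suffices to show that $h(w_e)\approx0$ for this and all smaller $e$. For $e\le1$ this is clear.
For $e\ge2$ we show that $h(w_e)=0$ in $B=A_{>\mu-e-1}$.
Put $r=|S_e|$. Let $y=b_0^r$ if $e=2r-2$, and $y=c_0b_0^{r-1}$ if $e=2r-3$.
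Since $h(y)=0$, it is enough to prove that $y$ is a nonzero multiple of $w_e$ in $B$.

Take the exterior algebra on generators $\theta_i$, where
$i=-\frac{e+1}2,-\frac{e+1}2+1,\dots,\frac{e+1}2$, and put $\theta=\sum\theta_iz^{i+1}$.
Substitute $b=\theta\theta'$. Substitute $c=\theta$ for odd $e$ and $c=0$ for even $e$.
This kills the generators of index less than $-e$ and respects all relations \eqref{rel} except the first.
So it is well defined on the span of the words of $B$ with at most one letter $c$.
The image of $y$ is the product of all $\theta_i$, multiplied by
$\pm r!\,(2r-1)!!$ or by $\pm(r-1)!\,(2r-2)!!$. Hence $y\ne0$.

It remains to show that every word of $B$ with the same length, degree and number of marks as $y$
is $\approx0$ or $\approx w_e$. Induction on the shape then finishes the proof.
Let such a word be $\not\approx0$, with indices $-e\le i_1\le\dots\le i_r$ of sum $0$.
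For even $e$ all gaps are $\ge4$, which forces the shape $S_e$.

Let $e=2r-3$. By Lemma \ref{two}, only the gaps next to the letter $c$ can be less than $4$.
They are at least $2$, and if one equals $2$, then the other is at least $4$.
So the total amount by which the gaps fall short of $4$ is at most $2$.
It equals $2$, because $\sum_{a=1}^r(-e+4(a-1))=r$.
Thus there is one gap $2$, or there are two gaps $3$.
By Lemma \ref{two}(b),(c), we may assume that the word contains $w_1$ or $w_3$, centered at a multiple of $p$.
The bounds $i_1\ge-e$ and $i_a\ge-e+4(a-1)-2$ give $i_r\le3r-5<p$. So the center is $0$.

Call this subword $w_f$. Let $\alpha$ letters stand to its left and $\beta$ to its right,
so that $e=f+2\alpha+2\beta$. From $-e\le i_1\le-f-4\alpha$ we get $\alpha\le\beta$.
For $a\le\alpha$, the $a$th index from the left is at least $-e+4(a-1)$.
For $a\le\beta$, the $a$th index from the right is positive and at least $e-4(a-1)$.
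As the sum is $0$, we have $\alpha=\beta$ and equality throughout. The word is $w_e$.
\end{proof}

Let $\rho(N,l,n)$ be the sum of the numbers $\binom{\ind(I)}l$ over all regular $I$ of length $N$ and degree $n$.

\begin{theorem}\label{basis}
Assume \eqref{range}, and let $l\le\lambda$ and $|I|=N$. Then $\dim A^l_{N,n}=\rho(N,l,n)$.
We have $T(I)=0$ unless $I$ is semiregular. If $I$ is semiregular with components $J_1,\dots,J_s$, the map
\begin{equation}\label{tens}
T(J_1)\otimes\dots\otimes T(J_s)\longrightarrow T(I),\qquad
x_1\otimes\dots\otimes x_s\longmapsto x_1\cdots x_s\,c_{I_0},
\end{equation}
is a map of complexes and is bijective on elements with $l$ marks.
If $I$ is regular and has no cores, then $\dim T^l(I)=\binom{\ind(I)}l$.
\end{theorem}

\begin{proof}
The vanishing follows from Lemma \ref{two}. By Lemma \ref{spec}, \eqref{tens} is a surjective map of complexes.
We bound its source from above, sum the bounds, and compare with characteristic zero.

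\emph{Step 1: spanning sets.}
For each simple $J$ we find words spanning $T(J)$. Let $\tau(J)$ count them, with weight $t$ for each mark.

Suppose $J$ has no core. Then $J$ is dense, and a multiple of $p$ can occur only at an end.
If $|J|>1$, a mark at such an end gives $0$ by Lemma \ref{two}.
Elsewhere marks can be moved along $J$, and two adjacent marks give $0$. So we take $\tau(J)=1+t$.

For a core we choose a spanning set containing $w_e$.
For $S_1$ take $w_1$. For $S_3$ take $c_{-3}c_0c_3$, $b_{-3}c_0c_3$ and $w_3$;
these suffice by Lemmas \ref{two} and \ref{core}.
For $e=2$ and $e\ge4$, start from the set for $S_{e-4}$, using all words for $S_{-2}$ and $S_0$.
Attach letters with indices $\pm e$ in the four possible ways, and discard $c_{-e}w_{e-4}b_e$ by Lemma \ref{core}.
Thus
\[
\tau(S_1)=t,\qquad\tau(S_3)=1+t+t^2,\qquad\tau(S_e)=(1+t)^2\tau(S_{e-4})-t^{\lfloor e/2\rfloor}.
\]

Suppose the core is continued by gaps $3$ on at least one side, say the right.
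Marks can be moved into the core, so the same set, completed by letters $c$, spans $T(J)$.
The word containing $w_e$ may now be dropped. Indeed, for $e\ge2$ we have, up to nonzero factors,
\[
w_ec_{e+3}\approx b_{-e}w_{e-4}c_eb_{e+3}\approx c_{-e}w_{e-4}b_eb_{e+3}\approx0,
\]
and likewise $w_1c_4\approx c_{-1}c_1b_4\approx0$. So here $\tau(J)=\tau(S_e)-t^{\lfloor e/2\rfloor+1}$.

\emph{Step 2: summation.} Put $\tau(I)=\prod\tau(J_a)$. We claim that, for fixed length and degree,
\begin{equation}\label{count}
\sum_{I\ \mathrm{semiregular}}\tau(I)\equiv\sum_{I\ \mathrm{regular}}(1+t)^{\ind(I)}\pmod{t^{\lambda+1}}.
\end{equation}
For a core $S=\mu+S_e$ of $I$, put
\[
\gamma(S)=\varepsilon\,t^{\lfloor e/2\rfloor+1}-\varepsilon'(1+t)\,t^{\lfloor e/2\rfloor}.
\]
Here $\varepsilon=0$ if $S$ is continued by a gap $3$, and $\varepsilon'=0$ if $e\in\{1,3\}$;
otherwise these numbers equal $1$. Expanding the recursion of Step 1 gives
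\[
\tau(I)=\sum_\Sigma(1+t)^{\ind(I,\Sigma)}\prod_{S\in\Sigma}\gamma(S).
\]
The sum is over the sets $\Sigma$ of cores with distinct centers that cover all gaps equal to $2$.
The exponent $\ind(I,\Sigma)$ is the number of blocks disjoint from these cores.
The terms with $\Sigma=\emptyset$ give the right side of \eqref{count}.

In the other terms, let $S$ be the leftmost member of $\Sigma$, and count indices from its center.
We group these terms as follows. Fix this center, the rest of $\Sigma$, an integer $r\ge2$,
and a partition $O$ with no parts in $[-2r,2r]$. The group consists of:
\begin{enumerate}[(i)]
\item $I=O\sqcup S_{2r-3}$ and $S=S_{2r-3}$, with the first summand of $\gamma(S)$;
\item $I=O\sqcup S_{2r-2}$ and $S=S_{2r-2}$, with both summands;
\item $I=O\sqcup S_{2r-3}$ and $S=S_{2r+1}$, with the second summand, if $O$ contains both $\pm(2r+1)$.
\end{enumerate}
Every nonzero term lies in exactly one group. If $r>\lambda+1$, all terms of the group are divisible by $t^{\lambda+1}$.
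If $r\le\lambda+1$, the listed segments are cores, except for (iii) with $r=\lambda+1$,
which contributes a multiple of $t^{\lambda+1}$ anyway.

Let $O$ contain exactly $s$ of the two numbers $\pm(2r+1)$.
By Lemma \ref{comp} applied to (ii), their blocks meet neither the special part nor the rest of $\Sigma$.
Up to a common factor, the sum of the group is therefore
\[
\begin{cases}
t^{r-1}+t^r-(1+t)t^{r-1}&\text{if }s=0,\\
(1+t)t^{r-1}-(1+t)t^{r-1}&\text{if }s=1,\\
(1+t)^2t^{r-1}-(1+t)t^{r-1}-(1+t)t^r&\text{if }s=2.
\end{cases}
\]
Each line is zero. This proves \eqref{count}.

\emph{Step 3: the lower bound.} Over $\mathbb Q$, Lemmas \ref{two} and \ref{spec} hold for all lengths.
They give $\dim A^l_{N,n}\le\rho(N,l,n)$ for all $N,l,n$.
The surjection $A\to\gr C$ and \eqref{syl} force equality.
The relations \eqref{rel} have integer coefficients, so $\dim A^l_{N,n}\ge\rho(N,l,n)$ over $\F$.
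By \eqref{count}, all the upper bounds of Step 1 are attained for $l\le\lambda$, and \eqref{tens} is bijective.
\end{proof}

For $l=0$ we always have $\dim A^0_{N,n}\le\rho(N,0,n)$, by Lemma \ref{two}(a). So \eqref{syl} gives

\begin{corollary}\label{iso}
The map $A\to\gr C$ is bijective in dimension $q$ and degree $n$, provided that
for all $l\ge1$ and $N=q-l$ either $3N+l\le\omega$ or $A_{N,n}=0$. This holds for all $n$ if $3q\le\omega$.
\end{corollary}

By \eqref{h} and Lemma \ref{clus}(a), the complex $T(J)$ of a simple partition is acyclic unless $J$ is a cluster.
The K\"unneth formula now gives the first term $E_1$ of the spectral sequence of the filtration by shapes.

\begin{corollary}\label{E1}
Let $3N+l\le\omega-1$, and take $\lambda=l+1$. Then multiplication identifies $\bigoplus_{|I|=N}H^l(T(I))$
with the part with $l$ marks of
\[
\bigoplus\ c_{I_0}\otimes H^*(T(J_1))\otimes\dots\otimes H^*(T(J_s)).
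\]
The sum is over the collections of Lemma \ref{clus}{\rm(b)} of total length $N$.
\end{corollary}

\section{\bf Computing the space $H^q(L_1)$}\label{coh}

We first construct the analogs of Goncharova's classes.

\begin{lemma}\label{gon}
Let $I$ be special of length $a$. Suppose that $k=1$ and $p\ge3a+4$, or that $p>(k+6)a+2k$.
Then there is a cocycle $g_I\in C^a_{(\|I\|)}(L_k)$ that differs from $c_I$
by words of smaller length or lower shape.
\end{lemma}

\begin{proof}
For $a\le1$ take $g_I=c_I$. Let $a\ge2$ and $n=\|I\|$.
In degree $n$ we have $A=\gr C$ up to dimension $a+2$, by Corollary \ref{iso}.
Indeed, under the second hypothesis $3(a+2)\le\omega$.
Under the first, $3a+2\le\omega$, and a semiregular partition of length greater than $a$
has degree at least $1+4+\dots+(3a+1)>n$.

The words of smaller length or lower shape span a subcomplex $C'$ in degree $n$,
and $\delta c_I\in C'$ by Lemma \ref{spec}. It suffices to prove that $H^{a+1}(C')=0$.
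Otherwise Corollary \ref{E1} gives a nonzero product of degree $n$, dimension $a+1$ and length $\le a$.
Write $|I_0|=a-d$. Then the classes of its clusters have total dimension $d+1$ and total length $\le d$.

If $H^l(T(J))\ne0$ for a cluster $J$, then $|J|\ge2$.
Also $l<|J|$, since a word made of marks only is a coboundary. In particular, $d\ge2$.
A class of dimension $q'$ thus has degree greater than $pq'/2$ if the center is $\ge p$.
If the center is $p/2$, then $l\le1$, and the degree is at least $p(q'-1)/2$. Hence
\begin{equation}\label{ineq}
\|I\|-\|I_0\|\ge pd/2,
\end{equation}
with equality only if the sole cluster is $D_{d/2}$.
On the other hand, the definition of special partitions gives
\[
\|I\|-\|I_0\|\le k(a+d)+3ad\le\tfrac d2\big((k+6)a+2k\big).
\]
This settles the second case.

Let $k=1$, and let $\kappa_0<\kappa<2p$ be the labels of $I_0$ and $I$.
They are odd, and $p$ divides $\kappa^2-\kappa_0^2$. So $\kappa+\kappa_0=2p$.
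This sum is not divisible by $6$, hence $\kappa-\kappa_0=6d$.
Thus equality holds in \eqref{ineq} and $\kappa_0+3d=p$, contrary to \eqref{compat}.
\end{proof}

\begin{definition}
An \emph{admissible monomial} is a finite product
\begin{equation}\label{mon}
g_I\prod_{m\ge1}u_{pm}^{\alpha_m}v_{pm}^{\beta_m},\qquad\alpha_m\ge0,\quad\beta_m\in\{0,1\},
\end{equation}
where $I$ is special and compatible with $\alpha_1+\beta_1$.
The monomials $u_{pm}^j$ and $u_{pm}^{j-1}v_{pm}$, $j\ge1$, are called \emph{pure}.
\end{definition}

By \eqref{uv} these are cocycles. We use the same notation for the corresponding elements of $A$,
in which $u_n$ and $v_n$ have length $2$.

For $\mu\in\frac p2\Z$ with $\mu\ge p$ and $N\mu\in\Z$, let $Q(\mu,N)$ be the part of $A_{>\mu-p/2}$
of length $N$ and degree $N\mu$. Since $p>4k$ by \eqref{range}, this complex does not depend on $k$.
Of the summands in Corollary \ref{E1}, it retains exactly those with $I_0=\emptyset$ and $s=1$.
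Indeed, all centers must be $\ge\mu$, and their weighted mean is $\mu$.

\begin{proposition}\label{window}
For $N\ge1$ and $3N+l\le p-4$, the pure monomials of length $N$ and degree $N\mu$ with $l$ marks
form a basis of $H^l(Q(\mu,N))$. In particular, this space is zero for odd $N$.
\end{proposition}

We prove this by induction on $N$, using the next lemma.
Let $A'_{N,n}$ be the kernel of $A_{N,n}\to Q(n/N,N)$ when the target is defined,
and let $A'_{N,n}=A_{N,n}$ otherwise.

\begin{lemma}\label{prod}
Suppose that Lemma \ref{gon} applies for all $a\le N$.
\begin{enumerate}[\rm(a)]
\item If Proposition \ref{window} holds for lengths $\le N$, then the admissible monomials
give a basis of $H^l(A_{N,n})$ for $3N+l\le\omega-3$.
\item If it holds for lengths less than $N$, and $n>Np/2$, then the admissible monomials that are not pure
give a basis of $H^l(A'_{N,n})$ for $3N+l\le\omega-2$.
\end{enumerate}
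\end{lemma}

\begin{proof}
Call $3N+l$ the weight. A finite-dimensional filtered complex has a homogeneous basis,
compatible with the filtration, that consists of cocycles $\zeta$ and of pairs $\xi,\delta\xi$ (see \cite{Bar}).
The $\zeta$ give a basis of the cohomology. A basis of $E_1$ is given by the $\zeta$
together with those pairs in which $\delta$ strictly lowers the filtration.

Choose such a basis in $Q(\mu,N')$, for each length $N'$ allowed by the hypothesis.
Keep the $\zeta$ of weight $\le p-4$, and the pairs just described with $\xi$ of weight $\le p-4$.
Each kept $\zeta$ is a nonzero multiple of a pure monomial plus a coboundary.
Lift it to a cocycle of $A$ of the same form, and lift each $\xi$ arbitrarily.
The lifts and their coboundaries span a subcomplex $M(\mu,N')\subset A$.
Lifting does not change leading terms.
When $D_j$ is simple, let $M(p/2,2j)$ be the shift of $M(3p/2,2j)$.
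The shift preserves its leading terms, since it identifies $A_{>2k+p}$ with $A_{>2k}$.

Form the complex
\[
M=\bigoplus\ g_{I_0}\otimes M(\mu_1,N_1)\otimes\dots\otimes M(\mu_s,N_s),\qquad\mu_1<\dots<\mu_s,
\]
of total length $N$ and degree $n$, where $I_0$ is compatible with $N_1/2$ if $\mu_1=p/2$.
Filter it by the union of the shapes. Its differential strictly lowers the filtration.
By Corollary \ref{E1}, the multiplication map $M\to A_{N,n}$ is bijective on $E_1$ in weights $\le\omega-3$
and injective in weight $\omega-2$. Its cone shows that it is bijective on cohomology in weights $\le\omega-3$.
The K\"unneth formula for $M$ gives (a).

For (b), omit the summands with $I_0=\emptyset$ and $s=1$.
Each remaining factor is shorter than $N$, and has weight at least $3$ less than the total.
So the map to $E_1(A'_{N,n})$ is bijective in weights $\le\omega-1$.
The products do lie in $A'_{N,n}$: if $n=N\mu$, then either $I_0\ne\emptyset$ or $\mu_1\le\mu-p/2$,
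so every word in them has an index $\le\mu-p/2$.
The same holds for the cochains that make the products of the $\zeta$ cohomologous to monomials.
\end{proof}

\begin{proof}[Proof of Proposition \ref{window}]
We may take $k=1$, so that $\omega=p-1$. The case $N=1$ is clear.
Let $N\ge2$ and $3N\le p-4$, and assume the statement for smaller lengths.
By \eqref{compat}, all monomials \eqref{mon} of length $N$ with $I=\emptyset$ are admissible.

\emph{Step 1: passing to all integer indices.}
Consider the words of length $N$ in free graded-commuting letters $c_i,b_i$, $i\in\Z$.
Let $K$ be the complex of finitely supported linear forms on their span that vanish on all multiples
of the relations \eqref{rel}. Its part of degree $n$ is the union over $m$ of the duals of $A_{N,n+Npm}$,
with indices lowered by $pm$.
In degree $n=N\mu$ with $\mu\in\frac p2\Z$, let $K'\subset K$ consist of the forms supported on words
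with all indices greater than $\mu-p/2$. In other degrees let $K'=0$.
For $\mu\ge p$, the part of $K'$ of degree $N\mu$ is dual to $Q(\mu,N)$.

Let $P_l$ be the space of finitely supported functions on the monomials of length $N$
in $u_{pm},v_{pm}$, $m\in\Z$, with $l$ factors $v$. Let $P'_l$ consist of those supported on pure monomials.
Evaluation defines a map $\Phi:H_l(K)\to P_l$. It also defines a map
\begin{equation}\label{quot}
H_l(K/K')\longrightarrow P_l/P'_l,
\end{equation}
which is bijective for $3N+l\le p-3$. To see this, raise all indices by a large multiple of $p$
and apply Lemma \ref{prod}(b). Any given monomial then has positive indices, which gives surjectivity.
Any given form then vanishes on all monomials with $I\ne\emptyset$, which gives injectivity.

Hence, for $3N+l\le p-3$, the kernel and cokernel of $\Phi$ are concentrated in degrees $N\mu$.
These degrees are multiples of $Np$ for odd $N$, and of $Np/2$ for even $N$.

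For $N=2$ the degrees $n=2\mu$ with $\mu\notin\Z$ can also be excluded.
The only cluster is then $J=\langle i,i+3\rangle$, where $2i+3=n$. In $A$ we have, with $\sigma=j'-j$,
\[
u_n=-\tfrac14\sum_{j<j'}(\sigma^3-\sigma)c_jc_{j'}\approx-6\,c_ic_{i+3},\qquad
v_n=\tfrac14\sum(\sigma^2-1)b_jc_{j'}\approx4\,b_ic_{i+3}.
\]
By Theorem \ref{basis}, these cocycles give a basis of $T(J)$, and hence of the cohomology of $Q(\mu,2)$ in our range.
They are defined on all of $K$. So the exact sequence of the pair $(K,K')$ shows that $\Phi$ is bijective in degree $n$.

Thus in every case there is $d\ge2$ such that the kernel and cokernel of $\Phi$ lie in degrees divisible by $dp$.

\emph{Step 2: the Weyl algebra.}
Encode a form $F\in K$ with $l$ marks by the Laurent polynomial
\[
F(z_1,\dots,z_N)=\big\langle F,\ c(z_1)\cdots c(z_{N-l})\,b(z_{N-l+1})\cdots b(z_N)\big\rangle .
\]
It is alternating in the first group of variables and symmetric in the second.
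The relations \eqref{rel} say that certain partial derivatives of $F$ vanish on the diagonals $z_a=z_{a'}$.
The differential is a signed sum of permutations of the variables.
Therefore the following operators act on the complex $K$:
\[
\pi F=(z_1^p+\dots+z_N^p)F,\qquad
\partial F=\text{the coefficient of $s^p$ in }F(z_1+s,\dots,z_N+s).
\]
Since $(z+s)^p=z^p+s^p$, they satisfy
\begin{equation}\label{weyl}
\partial\pi-\pi\partial=N .
\end{equation}

For odd $N$ we have $P_l=0$. Let $N=2j$, and put
$U(y)=-(d/dy)^{p-1}u(y)=\sum_m u_{pm}y^{p(m-1)}$.
For a cycle $F$, the function $\Phi F$ is encoded by
\[
\big\langle F,\ U(y_1)\cdots U(y_{j-l})\,v(y_{j-l+1})\cdots v(y_j)\big\rangle .
\]
This is a Laurent polynomial in $y_1^p,\dots,y_j^p$, because $v_n$ is a coboundary for $p\nmid n$.
It is obtained from $F$ by taking derivatives and equating the variables in pairs.
So $\Phi$ carries $\pi$ to multiplication by $2\sum y_a^p$, and $\partial$ to the sum of the derivatives
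with respect to the variables $y_a^p$. These two operators on $P_l$ also satisfy \eqref{weyl}.

Thus $\pi$ and $\partial$ act on the kernel and cokernel of $\Phi$.
But $\pi$ raises the degree by $p$, so by Step 1 it acts there as zero.
Since $p\nmid N$, \eqref{weyl} shows that both spaces vanish. So $\Phi$ is bijective for $3N+l\le p-3$.

\emph{Step 3.} Let $3N+l\le p-4$. By Step 2 and \eqref{quot}, the map $H_{l+1}(K)\to H_{l+1}(K/K')$ is onto.
Hence $H_l(K')$ is the kernel of $P_l\to P_l/P'_l$, which is $P'_l$. This is the dual of the assertion.
\end{proof}

For $k=1$ we write $g_\kappa$ in place of $g_I$. Thus $g_1=1$, $g_5=c_1$ and $g_7=c_2$.

\begin{theorem}\label{H1}
Let $p\ge3q+4$. The classes of those cocycles
\[
g_\kappa\prod_{m\ge1}u_{pm}^{\alpha_m}v_{pm}^{\beta_m},\qquad
\kappa=6a\pm1>0,\quad\alpha_m\ge0,\quad\beta_m\in\{0,1\},
\]
for which $a+\sum(2\alpha_m+3\beta_m)=q$ and
\[
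\alpha_1+\beta_1=0\qquad\text{or}\qquad\kappa+6(\alpha_1+\beta_1)<p,
\]
form a basis of $H^q(L_1)$. In particular, $\dim H^q_{(n)}(L_1)$ is the coefficient of $t^qx^n$ in \eqref{series}.
\end{theorem}

\begin{proof}
By Corollary \ref{iso}, $A=\gr C$ up to dimension $q+1$.
If $N+l\le q$, then $3N+l\le\omega-3$. So by Proposition \ref{window} and Lemma \ref{prod}(a),
the admissible monomials give a basis of $H^*(\gr C)$ up to dimension $q$.
All of them are cocycles of $C$. Hence no differential of the spectral sequence of the length filtration
starts in dimension $\le q$, and they give a basis of $H^q(C)$.
\end{proof}

For example, let $p=13$. A basis of $H^3(L_1)$ consists of $g_{17}$, $g_{19}$,
the classes $v_{13m}$ and $c_1u_{13m}$ with $m\ge1$, and the classes $c_2u_{13m}$ with $m\ge2$.

\section{\bf The spaces $H^q(L_k)$ for $k\ge1$}\label{allk}

\begin{theorem}\label{Hk}
Let $k\ge1$, $q\ge2$ and $p>(k+6)q+2k$. Then the classes of all products \eqref{mon} of dimension $q$,
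with $I$ an arbitrary special partition, form a basis of $H^q(L_k)$.
In particular, $\dim H^q_{(n)}(L_k)$ is the coefficient of $t^qx^n$ in
\[
\sum_{I\ \mathrm{special}}t^{|I|}x^{\|I\|}\ \prod_{m\ge1}\frac{1+t^3x^{pm}}{1-t^2x^{pm}}\,.
\]
\end{theorem}

\begin{proof}
Here $p>4k+6q$. So $3q+3\le\omega$, and the proof of Theorem \ref{H1} applies.
If $|I|+2j\le q$ and $j\ge1$, then $\min D_j=\frac{p+3}2-3j>2k+3|I|$. Thus compatibility is automatic.
\end{proof}

The next result requires no relation between $p$ and $q$.

\begin{theorem}\label{growth}
Let $p$ be any odd prime, $k\ge1$ and $q\ge2$. As $n\to\infty$,
\[
\dim H^q_{(n)}(L_k)=O\big(n^{\lfloor q/2\rfloor-1}\big)\qquad\text{and}\qquad
\sum_{m\le n}\dim H^q_{(m)}(L_k)\asymp n^{\lfloor q/2\rfloor}.
\]
\end{theorem}

\begin{proof}
Identify a chain $f$ of dimension $r$ with the polynomial $\langle f,c(z_1)\cdots c(z_r)\rangle$.
This is an arbitrary alternating polynomial divisible by $(z_1\cdots z_r)^{k+1}$.
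The values of $f$ on words with $l$ marks are the coefficients of a polynomial $f^{[l]}$.
It is obtained by differentiating in $z_2,z_4,\dots,z_{2l}$ and setting $z_{2a-1}=z_{2a}$ for $a\le l$;
we put $f^{[l]}=0$ if $2l>r$. The part of $\gr C$ of length $r-l$ with $l$ marks is dual to
\[
G_{r,l}=\{f^{[l]}: f^{[l+1]}=0\}.
\]

\emph{Upper bound.} Define $\overline T(I)$ from $\gr C$ as $T(I)$ was defined from $A$.
Its dual consists of the terms of shape $I$ in those elements of the spaces $G_{r,l}$ that have no terms of lower shape.
We claim that there is a constant $d_0$ such that the surjection
\begin{equation}\label{far}
\overline T(I_1)\otimes\overline T(I_2)\longrightarrow\overline T(I_1\sqcup I_2)
\end{equation}
is bijective up to dimension $q+1$ whenever $\min I_2-\max I_1>d_0$.

Let $f_1^{[l_1]}$ and $f_2^{[l_2]}$ represent forms on the two factors.
The map $f\mapsto f^{[l]}$ is linear over symmetric polynomials, since $f$ vanishes on the diagonals.
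So $G_{r,l}$ is a submodule of a finitely generated module, the ring of all polynomials in the remaining variables.
Apply the Artin--Rees lemma to the ideal $(z_1\cdots z_r)$.
For large $d_0$, it allows us to choose $f_2$ with all exponents at least $k+1+2q$. Then
\[
f=\sum_{\text{shuffles}}\pm\,f_1(x)f_2(y)\prod_{a,a'}(1-x_a/y_{a'})^2
\]
is a chain of $L_k$.

In computing $f^{[l]}$, a term vanishes if some pair $z_{2a-1},z_{2a}$ is split between $x$ and $y$.
In the other terms the derivatives must fall on $f_1$ and $f_2$.
So $f^{[l_1+l_2+1]}=0$, and $f^{[l_1+l_2]}$ is a sum of shuffles of $f_1^{[l_1]}f_2^{[l_2]}$ times the last factor.
Each nonconstant term of that factor raises some indices of the first group,
and lowers the indices of the second by at most $4q$. For $d_0>4q$, this produces only shapes above $I_1\sqcup I_2$.
Hence $f$ represents the tensor product of the two given forms. This proves the claim.

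The complex $\overline T(\langle i\rangle)$ is acyclic for $i>2k$, since $b_i\ne0$ for odd $p$.
Suppose that $\overline T(I)$ has cohomology in dimension $q$, and cut $I$ at all gaps greater than $d_0$.
By \eqref{far}, each piece has length at least $2$, or is a single part $\le2k$.
There are at most $\lfloor q/2\rfloor$ pieces of the first kind, with finitely many forms up to translation.
So there are $O(n^{\lfloor q/2\rfloor-1})$ such partitions of degree $n$, and each contributes at most $2^q$.

\emph{Lower bound.} Put $\tilde u_n=\sum_{i<j,\ i+j=n}\frac13(\sigma^3-\sigma)c_ic_j$, where $\sigma=j-i$.
Over $\Z$ we have $3\tilde u_n=((n+2)^2-1)b_n-4u_n$. By \eqref{uv}, $\tilde u_n$ is a cocycle over $\F$ if $3p\mid n$.
Multiply $\lfloor q/2\rfloor$ of these cocycles, whose indices are distinct odd multiples of $3p$ exceeding $2k+9$.
For odd $q$, multiply also by $c_k$. The product is a nonzero multiple of some $c_I$ plus lower words $c_{I'}$.
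Here $I$ is regular and determines the product.

For such $I$, multiply $\prod_{a<a'}(z_a-z_{a'})^3$ by the monomial symmetric polynomial with exponents $i_a+1-3(a-1)$.
The resulting chain $f$ is a cycle, because $f^{[1]}=0$. It equals $\pm1$ on $c_I$ and vanishes on all lower $c_{I'}$.
So the pairing of these cycles with our products is triangular, and the products are independent in cohomology.
The number of them of degree $\le n$ has order $n^{\lfloor q/2\rfloor}$.
\end{proof}

\section{\bf The multiplicative structure of $H^*(L_1)$ for $p=2$}\label{mult}

In this section $p=2$. Let $R$ be the commutative algebra with generators $E,X_i,Y_i$ $(i\ge1)$
of square zero, subject to
\[
EX_1=EY_1=0,\qquad\sum_{a=0}^{i-1}X_{2a+1}Y_{i-a}=0,\qquad\sum_{a=0}^{i-1}Y_{i-a}Y_{i+a+1}=0\qquad(i\ge1).
\]
By \cite[Lemma 6.1]{W2}, the assignment
\[
E\mapsto c_1,\qquad X_i\mapsto c_{2i},\qquad Y_i\mapsto\sum_{r=0}^{i-1}c_{2i-2r-1}c_{2i+2r+1}
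\]
defines a surjection of bigraded algebras $R\to H^*(L_1)$. The following is Conjecture 6.2 of \cite{W2}.

\begin{theorem}
The map $R\to H^*(L_1)$ is an isomorphism.
\end{theorem}

\begin{proof}
We compare Poincar\'e series. Put $w=x^4$ and $(w)_a=(1-w)\cdots(1-w^a)$.

The bracket of $e_i$ and $e_j$ is zero when $i\equiv j\pmod2$, and is $e_{i+j}$ otherwise.
By the Schur basis, the $m$th exterior power of the span of $e_1,e_3,\dots$ is a free module of rank one
over the ring $\F[\sigma_1,\dots,\sigma_m]$ of symmetric polynomials.
Its generator has degree $m^2$, the elementary polynomial $\sigma_j$ has degree $2j$,
and $e_{2j}$ acts as the $j$th power sum.
So the chains with $m$ odd factors form the Koszul complex of all power sums.
By Newton's identities, a unitriangular change turns this sequence into $(j\sigma_j)_{j\ge1}=(\sigma_1,0,\sigma_3,0,\dots)$.
Hence the series of $H^*(L_1)$ is
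\begin{equation}\label{P2}
\prod_{j\ \mathrm{even}}(1+tx^{2j})\ \sum_{m\ge0}\frac{t^mx^{m^2}}{(w)_{\lfloor m/2\rfloor}}
\prod_{j\ \mathrm{odd},\ j>m}(1+tx^{2j}).
\end{equation}

In $R$, each product $X_{2j\pm1}Y_j$ or $Y_jY_{j+1}$ is a sum of products
with a larger sum of squares of the degrees of the factors.
So $R$ is spanned by the square-free monomials that contain none of these, and neither $EX_1$ nor $EY_1$.
The $X_j$ with even $j$ are unrestricted, and give the first factor of \eqref{P2}.
The other generators are non-overlapping bricks on a row of places $1,3,5,\dots$.
The brick $X_j$ covers the place $j$, the brick $Y_j$ covers $2j-1$ and $2j+1$, and $E$ covers $1$.

Take $a$ bricks $X$, $l$ bricks $Y$, and no $E$. Packed to the left with all $X$ first,
they have degree $2a^2+4al+4l^2$. Moving an $X$ past the next $Y$ adds $4$ to the degree.
So does moving any brick one place to the right. Their series is therefore
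\[
t^{a+2l}x^{2a^2+4al+4l^2}\cdot\frac{(w)_{a+l}}{(w)_a(w)_l}\cdot\frac1{(w)_{a+l}} .
\]
The presence of $E$ multiplies this by $txw^{a+l}$. Now sum over $a$, using Euler's identity
\[
\sum_{a\ge0}\frac{t^ax^{2a^2+4as}}{(w)_a}=\prod_{j\ \mathrm{odd},\ j>2s}(1+tx^{2j}).
\]
We obtain the terms of \eqref{P2} with $m=2l$ and $m=2l+1$.
Thus in each bidegree $\dim R\le\dim H^*(L_1)$, and the surjection is bijective.
\end{proof}

\section{\bf Computing the spaces $H^q(L_0)$ and $H^q(L_{-1})$}\label{low}

Again let $p\ge5$. The definitions of $u_n,v_n$ and formula \eqref{uv} remain valid in $C^*(L_0)$ and $C^*(L_{-1})$.
They agree with restriction to subalgebras. For $L_{-1}$ we have $v_0=2c_{-1}c_0c_1$.

\begin{theorem}
Let $p\ge3q+4$. The natural maps
\begin{align*}
\F[u_p,u_{2p},\dots]\otimes\textstyle\bigwedge[c_0,v_p,v_{2p},\dots]&\longrightarrow H^*(L_0),\\
\F[u_p,u_{2p},\dots]\otimes\textstyle\bigwedge[v_0,v_p,v_{2p},\dots]&\longrightarrow H^*(L_{-1})
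\end{align*}
are bijective in dimension $q$.
\end{theorem}

\begin{proof}
Since $e_0$ acts trivially on cohomology, only degrees $n$ divisible by $p$ matter.
For these, $C^*_{(n)}(L_0)=\bigwedge[c_0]\otimes C^*_{(n)}(L_1)$ as complexes.
In Theorem \ref{H1} we have $\kappa\le6q+1\le2p-7$. So $p\mid n$ forces $\kappa=1$,
and then all monomials of dimension $\le q$ are admissible. This proves the first statement.

The kernel of $C^*_{(n)}(L_{-1})\to C^*_{(n)}(L_0)$ is the complex $c_{-1}\bigwedge[c_0]\otimes C^*_{(n+1)}(L_1)$.
In degree $n+1$ only $\kappa=5$ occurs. So up to dimension $q+1$ the cohomology of the kernel has the basis
$c_{-1}c_1f$, $c_{-1}c_0c_1f$, where $f$ runs over the monomials in $u_{pm},v_{pm}$, $m\ge1$.
Here $c_1f$ is admissible, since $5+3(q-1)<p$.
The connecting homomorphism sends $f$ to $0$ and $c_0f$ to $2c_{-1}c_1f$.
The classes $f$ and $v_0f$ remain.
\end{proof}

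We finish by using translations, which act on $L_{-1}$, to bound the range of Theorem \ref{H1}.

\begin{proposition}\label{sharp}
Let $p=6i\pm1$. For no choice of classes $g_\kappa$ of the same dimensions and degrees
does the conclusion of Theorem \ref{H1} hold for all $q\le2i+3$.
\end{proposition}

\begin{proof}
Suppose it does. Expand $c_1u_p^i$, which is not admissible, in the basis.
Its degree is $pi+1$. So only labels with $\kappa^2\equiv25\pmod p$ and $\kappa<2p+5$ occur,
that is, $\kappa=5$ or $\kappa=2p-5$.
If $\kappa=2p-5>5$, then $p=6i-1$, the remaining factor has degree $p$, and \eqref{compat} fails.
For $\kappa=5$, the remaining factor has dimension $2i$ and degree $pi$.
The only such monomial other than $u_p^i$ is $v_pv_{2p}u_p^{i-3}$. Hence, in $C^*(L_1)$,
\[
c_1f=\delta\xi,\qquad f=u_p^i-\gamma\,v_pv_{2p}u_p^{i-3},
\]
for some $\gamma\in\F$, the second term being absent if $i<3$.
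Multiplying by the cocycle $2c_{-1}c_0$ shows that $v_0f$ is a coboundary in $C^*(L_{-1})$.

The substitution $c(z)\mapsto c(z+s)$ commutes with $\delta$. In cohomology it sends
\[
u_p\mapsto\sum_mu_{pm}s^{p(m-1)},\qquad v_{pa}\mapsto\sum_m\binom ma v_{pm}s^{p(m-a)}.
\]
Apply it to $v_0f$, restrict to $L_1$, and take the part of degree $2p(i+1)$.
We get a relation in $H^{2i+3}(L_1)$ in which the admissible monomial $v_{2p}u_{2p}^i$ has coefficient $1$.
Each inadmissible monomial in it has $i$ factors of index $p$ and one factor of index $p(i+2)$.
Expand the product of those $i$ factors in the basis.
This turns the monomial into a combination of admissible monomials that still contain the last factor,
and so differ from $v_{2p}u_{2p}^i$.
The result is a nontrivial relation between admissible monomials, a contradiction.
\end{proof}

\end{document}
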